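# Dynamic Baker's technique in polylogarithmic worst-case time on minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic, fully dynamic approximation schemes with polylogarithmic worst-case update time on every graph class that excludes a fixed minor. They cover weighted independent set, Max-Cut and constraint satisfaction. Under edge updates they also cover weighted dominating set and vertex cover, with no bound on degrees. The exponent of the logarithm is an absolute constant, and the bounds do not depend on the range of the weights. The best previous schemes for weighted independent set and dominating set had amortized update time $n^{o(1)}$, required an excluded apex graph and, for dominating set, required bounded degree.

## 1. Introduction

### Previous work

Baker's technique [1] is the basic method for designing approximation schemes on planar graphs. Korhonen, Nadara, Pilipczuk and Sokołowski [2] gave a dynamic version. On apex-minor-free graphs, under edge updates and weight changes, they maintain a $(1-\varepsilon)$-approximation of the maximum weight of an independent set in amortized time
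$$2^{2^{O(1/\varepsilon^2)}}\cdot n^{O(\log\log\log n/\sqrt{\log\log n})}.$$
They obtain the same bound for minimum weight dominating set when the maximum degree is constant. They ask three questions.

1. Can the result be extended to all classes excluding a minor?
2. Can it be extended to other problems, such as first-order definable ones, or even to dominating set with unbounded degrees?
3. Can the update time be made polylogarithmic, or worst-case?

To my knowledge, their bounds have not been improved. Logarithmic amortized time is known for exact problems on graphs of bounded treewidth [3], and for kernels of unweighted problems such as planar dominating set [4]. For dominating set in graphs of bounded arboricity, constant-factor approximations can be maintained in logarithmic amortized time. This was shown by Bukov and Solomon [5] for polynomially bounded weights, and by Bosek, Nadara, Pilipczuk and Zych-Pawlewicz [6] for unit weights.

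### Results

Fix $h\ge4$. All implicit constants may depend on $h$. The vertex set $V$ is fixed, $|V|=n\ge2$, and $0<\varepsilon\le1/2$. Arithmetic on weights has unit cost.

Each $v\in V$ carries a variable $x_v\in\{0,\dots,q-1\}$, where $q\ge2$. A *term* $\alpha$ is a real function, given by a table, of a nonempty set of at most $h$ variables, called its *scope*. Let $\|\alpha\|$ be its largest absolute value. For a set of terms with distinct scopes, put
$$F(x)=\sum_\alpha\alpha(x),\qquad \|F\|=\sum_\alpha\|\alpha\|.$$
The *incidence graph* joins each term to the variables of its scope.

**Theorem 1.** Suppose terms are inserted and deleted, and the incidence graph is always $K_h$-minor-free. There is a deterministic data structure with worst-case update time
$$(q/\varepsilon)^{O(1/\varepsilon)}\log^2n$$
that maintains a number $p$ with $|p-\max F|\le\varepsilon\|F\|$. It also represents an assignment $x$ with $F(x)\ge\max F-\varepsilon\|F\|$, and returns any requested $x_v$ within the same time bound. Initialization takes time $(q/\varepsilon)^{O(1/\varepsilon)}n\log n$.

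**Theorem 2.** Let $G$ be a dynamic graph with nonnegative weights that is always $K_h$-minor-free. The optimum value of each problem below can be maintained deterministically within a factor $1\pm\varepsilon$, in the following worst-case times. Here $f=(1/\varepsilon)^{O(1/\varepsilon)}$ and $f'=2^{(1/\varepsilon)^{O(1)}}$.

| Problem | Edge update | Weight change |
|---|---|---|
| Weighted Max-Cut, and Max-2CSP over a fixed domain | $f\log^2n$ | $f\log^2n$ |
| Maximum weight independent set | $f\log^5n$ | $f\log^2n$ |
| The same, with fixed weights | $f\log^2n$ | not applicable |
| Minimum weight dominating set, and vertex cover | $f'\log^8n$ | $(1+\deg v)f'\log^8n$ at vertex $v$ |

Initialization costs as much as $O(n)$ edge updates. In the first two rows, an approximate solution can be queried at any vertex in time $f\log^2n$.

This answers Questions 1 and 3 for both problems of [2]. It also removes the degree bound in Question 2 for edge updates. General first-order problems remain open. So do degree-independent weight changes for dominating set.

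The factor $f$ is nearly optimal. Under the Exponential Time Hypothesis, planar independent set has no static scheme with running time $2^{O(\varepsilon^{-1+\gamma})}n^{O(1)}$ for any $\gamma>0$ [7]. Solutions must also be represented implicitly: changing the weight of the centre of a star can force $\Omega(n)$ changes in a near-optimal independent set.

### The idea

As in [2], we use a hierarchy of ever smaller instances, and replace components with the same neighbourhood by one table. In [2], each level adds to the error and increases the size of the tables. This limits the hierarchy to fewer than $\log\log n$ levels. We remove both losses.

- **The errors form a convergent sum.** A level that must survive about $k$ updates passes its $k$ heaviest variables, intact, to the next level. Its error is charged to variables whose rank by weight is $\Theta_\varepsilon(k)$. Each rank is charged at most three times in the whole hierarchy.
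- **The tables do not grow.** We discard a light window of ranks. This pays for enough further deletions to leave every component with at most $h$ neighbours, at every level.

When an update touches an eliminated variable, we never uncompress it. We set it to zero in the old terms and let it start afresh in the new ones. The rebuilding schedule follows the logarithmic method and its worst-case version [8, 9].

## 2. Tools

We use the following published results. All the algorithms are deterministic.

**(T1)** [10] All $K_h$-minor-free graphs are $d$-degenerate for some $d=O(1)$.

**(T2)** [11] In an $N$-vertex $K_h$-minor-free graph, one can find in linear time $O(N^{2/3})$ vertices whose removal leaves components of size at most $2N/3$.

**(T3)** [12, 13] For each $m\ge2$, the vertices of a $K_h$-minor-free graph can be partitioned in polynomial time into $m$ classes, such that deleting any one class leaves treewidth $O(m)$.

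**(T4)** [14] Given an $N$-vertex graph of treewidth $w$, a tree decomposition of width at most $2w+1$ can be found in time $2^{O(w)}N$.

**(T5)** [15] In a dynamic graph of arboricity $O(1)$, an explicit orientation with outdegrees $O(1)$ can be maintained in worst-case time $O(\log^3n)$. In particular, each update reverses $O(\log^3n)$ arcs.

Applying (T2) recursively finds, in time $O(N\log N)$, a set of $O(N/s^{1/3})$ vertices whose removal leaves components of size at most $s$. Indeed, splitting a component of size $M>s$ costs $O(M^{-1/3})$ per vertex, and these charges form a geometric series.

In a $d$-degenerate graph with nonnegative weights $w$, an orientation with outdegrees at most $d$ shows that
$$\sum_{uv\in E}\min(w(u),w(v))\le d\,w(V).\tag{1}$$

The next lemma is standard.

**Lemma 3.** Let a $K_h$-minor-free bipartite graph have sides $Y$ and $Z$. At most $d|Y|$ vertices of $Z$ have degree at least $h-1$. The vertices of $Z$ have $O(|Y|)$ distinct nonempty neighbourhoods.

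*Proof.* Start with the edgeless graph $J$ on $Y$ and process $Z$ in any order. If $z$ has two neighbours that are nonadjacent in $J$, join them and mark $z$. The graph $J$ is a minor of the given graph, so at most $d|Y|$ vertices are marked.

The neighbourhood of an unmarked $z$ is a clique of $J$. Since $J$ together with $z$ is also a minor, this clique has at most $h-2$ vertices. Finally, a $d$-degenerate graph on $Y$ has at most $2^d|Y|$ nonempty cliques. ∎

A *factor graph* is a $K_h$-minor-free bipartite graph whose nodes are *variables* and *factors*, with every factor of degree at most $h$. Its *primal graph* joins two variables if they share a factor. If a factor graph has treewidth $O(m)$, so does its primal graph: replace each factor in each bag by its neighbours.

The next proof uses an orientation idea of Dvořák and Lahiri [16].

**Lemma 4.** Let $B$ be a factor graph with variable set $U$ and nonnegative weights $\mu$ on $U$. For $m\ge2$, one can find in polynomial time a set $X\subseteq U$ with $\mu(X)\le\mu(U)/m$ and $\operatorname{tw}(B-X)=O(m)$.

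*Proof.* By Lemma 3, every set $Y$ of variables spans $O(|Y|)$ edges of the primal graph $B^*$. So we can orient $B^*$ with outdegrees at most $a=O(1)$. For each arc, choose a factor adjacent to both ends as its *witness*.

Apply (T3) to $B$ with $(a+1)m$ classes. For a class $C$, let $X_C$ consist of the variables in $C$ and the tails of arcs whose witness is in $C$. Each variable belongs to at most $a+1$ of these sets. Hence the lightest one, $X=X_C$, has weight at most $\mu(U)/m$.

Take a tree decomposition of $B-C$ of width $O(m)$. Replace each factor by its neighbours and discard $X$. Every edge of $B^*-X$ has its witness outside $C$, so this is a decomposition of $B^*-X$ of width $O(m)$. The remaining neighbours of any factor form a clique in $B^*-X$. Each factor can therefore be put back in a new leaf bag. ∎

## 3. The reduction lemma

Write $\mu^{>k}(U)$ for the weight of $U$ after its $k$ heaviest elements are removed.

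**Lemma 5.** For every $m\ge2$ there is an integer $g=O(m)$, $g\ge2$, with the following property. Let $B$ be a factor graph whose factors have distinct neighbourhoods. Let its variable set $U$ have nonnegative weights $\mu$, and let $|U|\le Rk$ for positive integers $R$ and $k$. Then we can compute a partition $U=T\cup X\cup I$ such that:

- **(a)** $|T|\le g^mk$.
- **(b)** Each component of $B-(T\cup X)$, called a *cluster*, has $O(R^3)$ nodes, treewidth $O(m)$, and at most $h$ neighbours in $T$.
- **(c)** For every $I'\subseteq I$ with $|I'|\le k$,
$$\mu(X\cup I')\le\frac3m\,\mu^{>k}(U).$$

The running time is $(R2^m)^{O(1)}N\log N$, where $N=|U|+2$.

*Proof.* We fix $g$ at the end. Rank the variables by nonincreasing weight. For $0\le i<m$, consider the window of variables with ranks in $(g^ik,g^{i+1}k]$. Windows may be incomplete or empty.

Let $W$ be the lightest window, let $i$ be its index, and put $\kappa=g^ik$. Let $T$ contain the variables of rank at most $\kappa$, and let $Q$ contain those of rank greater than $g\kappa$. Then (a) holds, and $\mu(W)\le\mu^{>k}(U)/m$. If $Q$ is nonempty, the window $W$ is complete. Hence
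$$\mu(Q')\le\mu(W)\quad\text{for all }Q'\subseteq Q\text{ with }|Q'|\le(g-1)\kappa.\tag{2}$$
By Lemma 3, $B$ has $O(N)$ nodes, and $N=O(Rk)$. We delete variables from $B-(T\cup W)$ in three steps.

*Step 1: small components.* By the recursive form of (T2), we find at most $k/h$ nodes whose removal leaves components of size $O(R^3)$. Let $X_1$ contain the variables among these nodes and the neighbours in $Q$ of the factors among them. Then $|X_1|\le k$. Deleting $X_1$ isolates those factors, so all components now have size $O(R^3)$.

*Step 2: small treewidth.* Apply Lemma 4 to each component. This deletes a set $X_2$ with $\mu(X_2)\le\mu(Q)/m$. By (T4), compute rooted tree decompositions of the remaining components with bags of size at most $b=O(m)$. The bound $b$ does not depend on $g$.

*Step 3: small boundaries.* Call a connected subgraph of the remaining graph *bad* if it has more than $h$ neighbours in $T$. Contracting and applying Lemma 3 shows that any family of disjoint bad subgraphs has at most $d|T|$ members.

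We use the greedy marking familiar from protrusion decompositions [17]. While a bad subgraph remains, take a lowest bag such that the undiscarded nodes in its subtree contain a bad subgraph. Mark this bag and discard all nodes in its subtree. Discarding serves only to choose the marked bags.

The subgraphs found are disjoint, so at most $d|T|$ bags are marked. Moreover, every bad subgraph meets a marked bag. To see this, consider the first round that discards one of its nodes. If it avoided the bag marked in that round, it would lie in the subtree of a single child, contradicting the choice of a lowest bag.

Delete the set $X_3$ consisting of the variables in marked bags and the neighbours in $Q$ of the factors in marked bags. Then $|X_3|\le hbd\kappa$. Every resulting component is a single factor or avoids all marked bags. In both cases it has at most $h$ neighbours in $T$.

Put $X=W\cup X_1\cup X_2\cup X_3$ and $I=Q\setminus X$. Then (b) holds. Set $g=hbd+3$. Now (2) applies to $X_1\cup X_3\cup I'$, and so
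$$\mu(X\cup I')\le2\mu(W)+\mu(Q)/m\le\frac3m\,\mu^{>k}(U).$$
Sorting and Step 1 take time $O(N\log N)$. Steps 2 and 3 work separately on components of size $O(R^3)$, which gives the stated time. ∎

## 4. Proof of Theorem 1

Put $m=\lceil40h/\varepsilon\rceil$, take $g$ from Lemma 5, and define
$$\rho=g^m+1,\qquad k_j=8h\rho^j,\qquad \beta=(qm)^{Cm}\log n,$$
where $C$ is a sufficiently large constant.

Time $t$ is the moment after update $t$, and $\Gamma_t$ is the incidence graph at that time. The *load* $\mu_t(v)$ is the sum of $\|\alpha\|$ over the present terms whose scope contains $v$. An update *touches* the variables in the scope of its term. Let $\operatorname{Touch}(\tau,t)$ be the set of variables touched by updates $\tau+1,\dots,t$. A reinserted term counts as a new term.

### 4.1 Layers

A *layer* $\Lambda$ has a birth time $\tau$ and a set of variables with a partition $U=T\cup X\cup I$, fixed at birth. It may have a *base*, which is a layer $\Lambda'$ with birth time $\tau'\le\tau$ and partition $T'\cup X'\cup I'$.

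- Without a base, $U=V$, and the *own terms* of $\Lambda$ are all terms present at time $\tau$.
- With a base, $U=T'\cup\operatorname{Touch}(\tau',\tau)$. The own terms are those present at time $\tau$ that were inserted after time $\tau'$.

The *chain* of $\Lambda$ consists of $\Lambda$, its base, the base of its base, and so on.

At time $t\ge\tau$, the variables of $I\setminus\operatorname{Touch}(\tau,t)$ are *free* in $\Lambda$. The other variables of $X\cup I$ are *pinned* in $\Lambda$. We define two subgraphs of $\Gamma_t$, which are used only in the analysis.

- $\operatorname{In}(\Lambda,t)$ consists of $\operatorname{Out}(\Lambda',t)$ if there is a base, the variables of $U$, and the own terms still present, with all edges of these own terms.
- $\operatorname{Out}(\Lambda,t)$ is obtained from $\operatorname{In}(\Lambda,t)$ by deleting the variables pinned in $\Lambda$.

In these graphs, a term is evaluated with $0$ in place of each variable to which it has lost its edge. A variable pinned in an older layer may return in a younger one, but its old edges do not return.

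We record two facts.

**(F1)** The variable set of $\operatorname{Out}(\Lambda,t)$ is the disjoint union of $T$ and the free sets of the layers in the chain. This follows by induction. The free variables of older layers avoid both $T'$ and $\operatorname{Touch}(\tau',\tau)$, so they avoid $U$.

**(F2)** As $t$ grows, both graphs change only by losing nodes. Each update removes at most one term and at most $h$ previously free variables.

A *piece* is a component of $\operatorname{Out}(\Lambda,t)-T$ that contains a term. Its *boundary* is its set of neighbours in $T$. Its *table* gives, for each assignment to the boundary, the maximum of the sum of its terms over all assignments to its own variables.

The *summary* of $\Lambda$ is a dictionary. Its keys are the boundaries of the pieces, and the entry for a key is the sum of the tables of the pieces with that boundary.

Define *input pieces* and the *input dictionary* in the same way from $\operatorname{In}(\Lambda,t)-U$, with boundaries in $U$. By (F1), the input pieces are the pieces of the base and the individual own terms still present. So the input dictionary is the summary of the base with those terms added.

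**Choosing the partition.** Assume inductively that all input keys have size at most $h$. At birth, form the bipartite graph $B$ with variable set $U$ and one factor for each input key. Choosing one input piece per key and contracting it shows that $B$ is a minor of $\Gamma_\tau$. Thus $B$ is a factor graph.

Every layer will have a *level* $j\ge0$ and satisfy $|U|\le k_{j+2}$.

- If $j\ge1$, apply Lemma 5 to $B$ with weights $\mu_\tau$, $k=k_j$ and $R=\rho^2$.
- If $j=0$, put $T=\varnothing$, take $X$ from Lemma 4 with weights $\mu_\tau$, and put $I=U\setminus X$. The clusters are the components of $B-X$.

In both cases, clusters have $m^{O(m)}$ nodes, treewidth $O(m)$, and at most $h$ neighbours in $T$.

**Lemma 6.** For a layer of level $j$:

1. Every piece has a boundary of size at most $h$, at all times.
2. An update changes $O(1)$ entries of the summary, regardless of the length of the chain.
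3. Given its input dictionary and loads at birth, the layer and its summary can be built in time $\rho^j\beta$.
4. Given an update and the resulting changes in the summary of the base, the summary can be updated in time $\beta$.

*Proof.* At birth, the keys of the input pieces that make up one piece belong to one cluster. This gives statement 1 at birth. By (F2), every later piece is contained in a piece present at birth, and its boundary is a subset of the old one. This proves statement 1 and justifies the inductive assumption above.

By (F2), an update affects at most $h+1$ pieces. Each is replaced by pieces whose boundaries are subsets of its own. So at most $(h+1)2^h$ entries change, which proves statement 2.

We now compute the summary from the input dictionary. Substitute $0$ for the pinned variables in all input tables. In the rest of this proof, “free” means free in $\Lambda$.

Call a key $A$ *passive* if it has no free variable. Its input pieces remain separate pieces, all with boundary $A\cap T$. So its table contributes directly to the summary entry for $A\cap T$.

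Divide the other keys into *groups*, the connected components under the relation of sharing a free variable. Each group corresponds to exactly one piece. Its boundary consists of the variables of $T$ in its keys. Its table is the maximum, over its free variables, of the sum of its input tables. This is correct because distinct input pieces share only boundary variables.

By (F2), every current input key is a subset of an input key present at birth. This has three consequences:

- The variables of $I$ in any key or group lie in a single cluster.
- Only $m^{O(m)}$ keys meet the variables of a given cluster.
- The current primal graph on the free variables of a cluster is a subgraph of its primal graph at birth, so it has treewidth $O(m)$.

For each group we try all at most $q^h$ boundary assignments and use dynamic programming on a tree decomposition. All contributions of the keys meeting one cluster are thus computed in time $(qm)^{O(m)}$. Keys disjoint from $I$ are always passive and are handled individually. Since $|U|\le8h\rho^2\cdot\rho^j$, Lemmas 3–5 give statement 3.

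An update changes $O(1)$ input entries, by statement 2 for the base, and pins at most $h$ variables. We recompute the contributions of the $O(1)$ affected clusters and individual keys. Each dictionary entry stores the sum and the number of its contributions, so we detect when its key disappears. We report only the net changes to keys and tables. Using balanced search trees for the dictionaries gives statement 4. ∎

### 4.2 The schedule

Let $L$ be the least positive integer with $k_{L+2}\ge n$. Then $L=O(\log n)$.

For $1\le j\le L$, a layer of level $j$ is born at every multiple $\tau$ of $\rho^j$. It is *current* during $[\tau+\rho^j,\tau+2\rho^j)$, except that the layer born at time $0$ is current during $[0,2\rho^j)$. It is kept up to date until time $\tau+4\rho^j$.

At every time $t$, a layer of level $0$, called the *root*, is born and built immediately. It is used only at that time. For $0\le j<L$, the base of a level-$j$ layer is the level-$(j+1)$ layer that is current at its birth. Layers of level $L$ have no base.

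**Sizes.** If a level-$j$ layer has a base, then $\tau-\tau'<2\rho^{j+1}$. Therefore
$$|U|\le g^mk_{j+1}+2h\rho^{j+1}\le k_{j+2},$$
as required. At level $L$ this holds by the choice of $L$.

**Lifetimes.** A base outlives every layer built on it, since
$$\tau'+4\rho^{j+1}>\tau+2\rho^{j+1}\ge\tau+4\rho^j.$$
So all layers in the chain of the root are up to date, and the one at level $j$ has age at most $4\rho^j$. At most five layers of each level exist at once.

**Worst-case time.** A layer of level $j\ge1$ born at $\tau>0$ is constructed during the next $\rho^j$ updates. We first build it from the data at time $\tau$, and then replay the updates that have arrived since. To make this possible, we store terms, loads and summaries in search trees with path copying, so a snapshot takes constant time. We also log the updates and the changes to each summary.

We give each construction $2\beta$ steps per update. By Lemma 6, its outstanding work after $i$ updates is at most $(\rho^j-i)\beta$. It is therefore complete when the layer becomes current.

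Each update processes the levels in the order $L,\dots,0$, in total time $O(L\beta)$. This is the bound in Theorem 1. The layers born at time $0$ are built during initialization. Their sets $U$ have total size $O(n)$, which gives the initialization bound.

### 4.3 The error

Fix a time $t$. Let $\Lambda_0,\dots,\Lambda_L$ be the chain of the root. Write $\tau_j$, $U_j$ and $T_j$ for the data of $\Lambda_j$, and $P_j$ for its set of pinned variables at time $t$.

Every present term is an own term of exactly one layer in this chain. Let $\widetilde F$ be the sum of all present terms, evaluated as in $\operatorname{Out}(\Lambda_0,t)$. Since $T_0=\varnothing$, the summary of the root is the single number $p=\max\widetilde F$, taken to be $0$ if there are no terms. We output $p$.

A term that loses an edge in $\Lambda_j$ was present at time $\tau_j$ and contains a variable of $P_j$. Hence, for every assignment $x$,
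$$|F(x)-\widetilde F(x)|\le2\sum_{j=0}^L\mu_{\tau_j}(P_j).\tag{3}$$

Let $a_1\ge a_2\ge\cdots$ be the loads at time $t$, padded with zeros. Their sum is at most $h\|F\|$. By Lemma 4, $\mu_{\tau_0}(P_0)\le h\|F\|/m$.

For $j\ge1$, at most $4h\rho^j=k_j/2$ variables have been touched since time $\tau_j$. All other loads are unchanged. So for $i>k_j$, the $i$-th largest load in $U_j$ at time $\tau_j$ is at most $a_{i-k_j/2}$. Lemma 5(c) now gives
$$\mu_{\tau_j}(P_j)\le\frac3m\sum_{k_j<i\le k_{j+2}}a_{i-k_j/2}\le\frac3m\sum_{k_{j-1}<i\le k_{j+2}}a_i.$$
Each index $i$ belongs to at most three of the intervals $(k_{j-1},k_{j+2}]$. Thus (3) is at most
$$2\left(\frac1m+\frac9m\right)h\|F\|\le\frac\varepsilon2\|F\|.$$
It follows that $|p-\max F|\le\varepsilon\|F\|$, and that every maximizer $x$ of $\widetilde F$ satisfies $F(x)\ge\max F-\varepsilon\|F\|$.

### 4.4 Queries

Define assignments $y_j$ on $U_j$ for $j=0,\dots,L$ in turn. On $T_j$, copy $y_{j-1}$. On pinned variables, use $0$. On the free variables of each group, use the maximizer that the dynamic program returns for these boundary values, with fixed tie-breaking. Free variables in no key receive $0$.

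Put $x_v=y_j(v)$ if $v$ is free in $\Lambda_j$, and $x_v=0$ if $v$ is free in no layer of the chain. By (F1), this is well defined. It is the traceback of the computation of $p$, so $x$ maximizes $\widetilde F$.

To evaluate $y_j$ on a group or a passive key, we need $y_{j-1}$ only on the summary key to which it contributes. That is a single input key of $\Lambda_{j-1}$. A query for $x_v$ therefore finds the layer where $v$ is free and then solves at most one group per level. This takes time $O(L\beta)$ and completes the proof of Theorem 1. ∎

## 5. The maximization problems

Suppose all scopes are vertices or edges of $G$. The incidence graph then arises from a subgraph of $G$ by subdividing edges and attaching leaves. It is $K_h$-minor-free because $h\ge4$. If also $\max F=\mathrm{OPT}$ and $\|F\|=O(\mathrm{OPT})$, Theorem 1 gives a multiplicative approximation after rescaling $\varepsilon$.

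**Max-2CSP and Max-Cut.** The terms are the nonnegative payoff tables. A uniformly random assignment has expected value at least $\|F\|/q^2$. So $\|F\|=O(\mathrm{OPT})$ for fixed $q$.

**Independent set.** Given an orientation of $G$, put $q=2$ and
$$F(x)=\sum_vw(v)x_v-\sum_{u\to v}w(u)x_ux_v.$$
The vertices $u$ with $x_u=1$ and with $x_v=0$ for all out-neighbours $v$ form an independent set of weight at least $F(x)$. Hence $\max F=\mathrm{OPT}$. Also $\mathrm{OPT}\ge w(V)/(d+1)$, since $G$ is $(d+1)$-colourable.

With fixed weights, orient each edge away from its lighter end. Then $\|F\|=O(\mathrm{OPT})$ by (1), and an edge update changes one term.

With changing weights, use the orientation from (T5). Again $\|F\|=O(\mathrm{OPT})$. A weight change alters $O(1)$ terms, and an edge update alters $O(\log^3n)$ terms. Membership in the independent set above is decided by $O(1)$ queries to $x$.

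This proves the first three rows of Theorem 2.

## 6. Dominating set and vertex cover

Now let $\mathrm{OPT}$ be the minimum weight of a dominating set. It can be far smaller than $w(V)$, so the direct encoding has too large a norm. We maintain a nearly equivalent instance whose norm is $(1/\varepsilon)^{O(1)}\mathrm{OPT}$. The construction draws on bounded-degree sparsifiers [18], dynamic sunflower kernels [19], and the orientation-based charging of [20].

Assume for now that weights are fixed. Let $\delta$ be a sufficiently small constant multiple of $\varepsilon$. Orient $G$ using (T5). Let $N^+[v]$ consist of $v$ and its out-neighbours, so that $|N^+[v]|\le r=O(1)$. Put
$$c(v)=\min_{u\in N[v]}w(u).$$
This is the least cost of dominating $v$. If $v\in N[u]$ and $u\notin N^+[v]$, then $v$ is an out-neighbour of $u$. Therefore
$$c(\{v\in N[u]:u\notin N^+[v]\})\le r\,w(u).\tag{4}$$

Let $J$ be the graph that joins two vertices if they lie in a common set $N^+[v]$. For any $Y\subseteq V$, Lemma 3 shows that the vertices $v\notin Y$ give only $O(|Y|)$ distinct nonempty sets $N^+[v]\cap Y$. The vertices of $Y$ give at most $|Y|$ more. So $J[Y]$ has $O(|Y|)$ edges, and $J$ is $d'$-degenerate for some $d'=O(1)$.

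### 6.1 Reducing the vertices to be dominated

**Lemma 7.** We can maintain a set $Z\subseteq V$ such that:

1. $c(Z)\le\delta^{-O(1)}\mathrm{OPT}$.
2. Every set that dominates $Z$ has weight at least $(1+\delta)^{-2^r}\mathrm{OPT}$.

A change to one set $N^+[v]$ or one value $c(v)$ causes $O(1)$ changes to $Z$ and takes time $O(\log n)$.

*Proof.* Put $\lambda_{r+1}=0$. For $i=r,\dots,0$, define
$$\theta_i=2^r(\lambda_{i+1}+1),\qquad\lambda_i=(r+2d'\theta_i)/\delta.$$
These numbers are at most $\delta^{-O(1)}$. Write $w_{\min}(A)$ for the least weight in a set $A$.

List each $N^+[v]$ in a fixed order of $V$. We pass the vertices through a sequence of filters, one for each nonempty set of positions $\Pi\subseteq\{1,\dots,r\}$, in order of nonincreasing $|\Pi|$. The survivors of all filters form $Z$.

In filter $\Pi$, the *label* of $v$ is the set of elements of $N^+[v]$ at the positions in $\Pi$. If some position does not exist, $v$ passes. For each label $A$, sort the incoming vertices with that label by nondecreasing $c$, breaking ties by the fixed order. Keep a vertex exactly when its predecessors have total $c$-value less than $\lambda_{|A|}w_{\min}(A)$.

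Every vertex with label $A$ has $c(v)\le w_{\min}(A)$. So the kept vertices have total value at most $(\lambda_{|A|}+1)w_{\min}(A)$. Summing over sets of positions, once all filters of size $i+1$ have been applied,
$$c(\{\text{surviving }v:A'\subseteq N^+[v]\})\le\theta_i\,w_{\min}(A')\quad\text{whenever }|A'|=i+1.\tag{5}$$
For $i=r$ this is trivial. By (4) and (5) with $i=0$, each vertex $u$ satisfies $c(Z\cap N[u])\le(r+\theta_0)w(u)$. Summing over an optimal dominating set proves statement 1.

For statement 2, consider a filter of size $i$ and a set $D$ that dominates its output. For each label that is disjoint from $D$ and rejected some vertex, choose a lightest element of the label. Let $M$ be the set of chosen elements. Then $M\cap D=\varnothing$, and $D\cup M$ dominates the input of the filter.

For each $a\in M$, fix a label $A_a$ for which $a$ was chosen. The kept vertices with label $A_a$ have total value at least $\lambda_iw(a)$. These sets of kept vertices are disjoint for distinct $a$. Assign each such vertex $v$ to some $u\in D$ that dominates it.

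By (4), the vertices with $u\notin N^+[v]$ have total value at most $r\,w(D)$. For the others, $A_a\cup\{u\}\subseteq N^+[v]$, so $au$ is an edge of $J$. By (5), their total value for a given pair $(a,u)$ is at most $\theta_i\min(w(a),w(u))$. Applying (1) to $J[M\cup D]$ gives
$$\lambda_iw(M)\le r\,w(D)+d'\theta_i\bigl(w(M)+w(D)\bigr).$$
By the choice of $\lambda_i$, this implies $w(M)\le\delta w(D)$. Undoing the fewer than $2^r$ filters in reverse order proves statement 2.

It remains to bound the changes. We claim that inserting $v$ into one sorted list evicts at most one other vertex. Suppose $z$ precedes $z'$, both follow $v$, and both were kept. The old prefix sum before $z$, plus $c(z)$, is below the threshold because $z'$ was kept. Since $c(v)\le c(z)$, the vertex $z$ is still kept. This proves the claim. Deletion is the reverse operation.

Each filter therefore at most doubles the number of changes, and search trees with prefix sums find them in time $O(\log n)$. We treat a change of $N^+[v]$ or $c(v)$ as a deletion and reinsertion of $v$. ∎

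### 6.2 Reducing the candidate dominators

Let $\mathcal S$ be the family of nonempty subsets of the sets $N^+[u]$. For $S\in\mathcal S$, let $b(S)$ be a lightest vertex $u$ with $S\subseteq N^+[u]$. We maintain it with one search tree per set.

We give each $S\in\mathcal S$ an *owner* $o(S)\in S$, so that each vertex owns $O(1)$ sets. Orient $J$ using a second copy of (T5). Then $J[S]$ is a tournament. Let $o(S)$ be the first vertex, in the fixed order, of its unique initial strong component.

Any vertex of that component reaches all of $S$ by directed paths with fewer than $r$ arcs. Since outdegrees are bounded, each vertex lies in the initial component of only $O(1)$ sets. We store these sets at the vertex. Reversing arcs with no end in the initial component leaves that component unchanged. So each reversal requires recomputing only $O(1)$ owners.

Put $y(u)=c(\{v\in Z:u\in N^+[v]\})$, so that $\sum_uy(u)\le r\,c(Z)$. Define the set of *candidates* by
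$$H=\{u:y(u)>\delta w(u)\}\ \cup\ \{b(S):o(S)\in Z,\ c(o(S))>\delta w(b(S))\}.$$
Both parts have weight $O(c(Z)/\delta)$. Hence $w(H)\le\delta^{-O(1)}\mathrm{OPT}$.

Let $Y$ be the set of vertices of $Z$ with more than $\Delta$ in-neighbours in $H$. Every neighbour of $v$ has weight at least $c(v)$, so counting arcs gives $\Delta\,c(Y)\le r\,w(H)$. Fix an integer $\Delta=\delta^{-O(1)}$ large enough to guarantee $c(Y)\le\delta\,\mathrm{OPT}$. Put $Z'=Z\setminus Y$ and
$$\mathrm{OPT}'=\min_{D\subseteq H}\bigl(w(D)+c(Z'\setminus N[D])\bigr).$$

**Lemma 8.** $|\mathrm{OPT}'-\mathrm{OPT}|=O(\delta)\,\mathrm{OPT}$.

*Proof.* Take $D$ attaining $\mathrm{OPT}'$ and add a cheapest dominator for each vertex of $Z\setminus N[D]$. The result dominates $Z$ and has weight at most $\mathrm{OPT}'+c(Y)$. Lemma 7 gives $\mathrm{OPT}'\ge(1-O(\delta))\mathrm{OPT}$.

Conversely, start from an optimal dominating set. Keep each vertex $u$ with $y(u)>\delta w(u)$. For each of its other vertices $u$, let
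$$S=\{v\in Z\cap N^+[u]:c(v)>\delta w(u)\}.$$
If $S$ is empty, remove $u$. Otherwise replace $u$ by $b(S)$. The vertex $b(S)$ dominates $S$ and has weight at most $w(u)$. It belongs to $H$ because $o(S)\in S$.

The vertices of $(Z\cap N[u])\setminus S$ have total $c$-value at most $y(u)+r\delta w(u)\le(r+1)\delta w(u)$. Summing over $u$ gives $\mathrm{OPT}'\le(1+(r+1)\delta)\mathrm{OPT}$. ∎

### 6.3 Applying Theorem 1

The *list* of $v\in Z'$ consists of $N^+[v]$ and the in-neighbours of $v$ in $H$. It has at most $r+\Delta$ entries, contains $N[v]\cap H$, and is contained in $N[v]$.

The variable at each vertex $v$ consists of a bit $z_v$ and a pointer in $\{1,\dots,r+\Delta\}$. For $v\in Z'$, the pointer selects an entry of the list, with unused values selecting $v$ itself. We use the following costs, adding up those with the same scope.

- Each $u\in H$ pays $w(u)z_u$.
- Each $u\notin H$ pays $y(u)z_u$.
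- For each $v\in Z'$ and each $u$ in its list, we pay $c(v)$ if $v$ points to $u$ and $z_u=0$.

Let $F$ be the total cost. We claim that $\min F=\mathrm{OPT}'$. A vertex $u\notin H$ occurs in the list of $v$ only if $u\in N^+[v]$. Changing $z_u$ from $1$ to $0$ therefore saves $y(u)$ and adds at most $y(u)$. So some minimizer has $D=\{u:z_u=1\}\subseteq H$. For any such $D$, the best pointers give cost exactly $w(D)+c(Z'\setminus N[D])$. This proves the claim.

All scopes are vertices or edges of $G$, and
$$\|F\|\le w(H)+(2r+\Delta)c(Z)\le\delta^{-O(1)}\mathrm{OPT}.$$
Apply Theorem 1 to $-F$ with $q=2(r+\Delta)$ and accuracy $\delta^{O(1)}$, chosen to make the additive error at most $\delta\,\mathrm{OPT}$. By Lemma 8, this gives a $(1\pm\varepsilon)$-approximation. Each term update takes time $2^{(1/\varepsilon)^{O(1)}}\log^2n$.

**Edge updates.** An edge update changes $O(\log^3n)$ sets $N^+[v]$. It also changes at most two values $c(v)$, which we maintain with a search tree of neighbours at each vertex.

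Each of these changes causes $O(1)$ changes to $Z$, $J$, $\mathcal S$ and $b$. Each change to $J$ causes $O(\log^3n)$ changes of owners. The graph $J$ has bounded degeneracy throughout this process, because every stored set $N^+[v]$ is a bounded subset of $N[v]$ in the larger of the old and new graphs.

There are thus $O(\log^6n)$ events in total. Each alters $O(1)$ values $y(u)$ and $O(1)$ memberships in $H$, which we track by counting the reasons for membership. A change in the membership of $u$ affects only its own cost and the lists and $Y$-membership of its out-neighbours. So each event changes $\delta^{-O(1)}$ terms. The worst-case time per edge update is $f'\log^8n$. We initialize by starting from the edgeless graph and inserting its $O(n)$ edges.

**Weight changes.** The weight of an isolated vertex occurs in only $O(1)$ of the objects above, so it can be changed directly. For any other vertex, delete its edges, change its weight, and reinsert the edges.

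**Vertex cover.** For every edge $uv$, add a vertex of weight $w(u)+w(v)$ adjacent to $u$ and $v$. Give isolated vertices weight zero. The new graph is $K_h$-minor-free, since it is obtained by gluing triangles along edges.

A vertex cover of $G$, together with the isolated vertices, dominates the new graph. Conversely, replacing each added vertex in a dominating set by one of its neighbours gives a vertex cover of no greater weight. So the two optima are equal. With a pool of $dn$ spare vertices, an edge update becomes $O(1)$ edge updates and $O(1)$ weight changes at isolated vertices. This completes the proof of Theorem 2. ∎

## References

1. B. Baker. Approximation algorithms for NP-complete problems on planar graphs. *J. ACM*, 1994.
2. T. Korhonen, W. Nadara, M. Pilipczuk, M. Sokołowski. Fully dynamic approximation schemes on planar and apex-minor-free graphs. SODA 2024; arXiv:2310.20623.
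3. T. Korhonen. Dynamic treewidth in logarithmic time. FOCS 2025.
4. C. Bertram, D. Haun, M. V. Jensen, T. Korhonen. Dynamic meta-kernelization. arXiv:2511.03461.
5. A. Bukov, S. Solomon. Dynamic dominating set in uniformly sparse graphs. arXiv:2607.24514.
6. B. Bosek, W. Nadara, M. Pilipczuk, A. Zych-Pawlewicz. Dynamic domination and independence in sparse graphs. arXiv:2607.22384.
7. D. Marx. On the optimality of planar and geometric approximation schemes. FOCS 2007.
8. J. Bentley, J. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *J. Algorithms*, 1980.
9. M. Overmars, J. van Leeuwen. Worst-case optimal insertion and deletion methods for decomposable searching problems. *Inf. Process. Lett.*, 1981.
10. A. Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. *Combinatorica*, 1984.
11. B. Reed, D. Wood. A linear-time algorithm to find a separator in a graph excluding a minor. *ACM Trans. Algorithms*, 2009.
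12. M. DeVos, G. Ding, B. Oporowski, D. Sanders, B. Reed, P. Seymour, D. Vertigan. Excluding any graph as a minor allows a low tree-width 2-coloring. *J. Combin. Theory Ser. B*, 2004.
13. E. Demaine, M. Hajiaghayi, K. Kawarabayashi. Algorithmic graph minor theory: Decomposition, approximation, and coloring. FOCS 2005.
14. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. FOCS 2021.
15. C. Chekuri, A. B. Christiansen, J. Holm, I. van der Hoog, K. Quanrud, E. Rotenberg, C. Schwiegelshohn. Adaptive out-orientations with applications. SODA 2024; arXiv:2310.18146.
16. Z. Dvořák, A. Lahiri. Approximation schemes for bounded distance problems on fractionally treewidth-fragile graphs. ESA 2021.
17. E. J. Kim, A. Langer, C. Paul, F. Reidl, P. Rossmanith, I. Sau, S. Sikdar. Linear kernels and single-exponential algorithms via protrusion decompositions. *ACM Trans. Algorithms*, 2016.
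18. S. Solomon. Local algorithms for bounded degree sparsifiers in sparse graphs. ITCS 2018.
19. M. Bannach, Z. Heinrich, R. Reischuk, T. Tantau. Dynamic kernels for hitting sets and set packing. *Algorithmica*, 2022.
20. M. Dory, M. Ghaffari, S. Ilchi. Near-optimal distributed dominating set in bounded arboricity graphs. PODC 2022.
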